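\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[textwidth=15.5cm,hcentering,top=1in,bottom=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\Ein}{E_{\mathrm{in}}}
\newcommand{\ETin}{E_{\mathrm{in},T}}
\newcommand{\Bin}{B_{\mathrm{in}}}
\newcommand{\Ain}{A_{\mathrm{in}}}
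\newcommand{\fVP}{f^{\mathrm{VP}}}
\newcommand{\fVPin}{f^{\mathrm{VP}}_{\mathrm{in}}}
\newcommand{\EVP}{E^{\mathrm{VP}}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\rem}{\mathrm r}
\newcommand{\Bes}{\mathrm{Bes}}

\title[A short proof of the uniform-in-time electrostatic limit]{A short proof of the uniform-in-time electrostatic limit for linearised Vlasov--Maxwell: the Poisson equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smith recently proved that solutions of the Vlasov--Maxwell system on $\R^3$, linearised about the Poisson equilibrium, are damped, scatter, and follow the linearised Vlasov--Poisson flow for all time up to a sharp error of order $c^{-1}$. A short self-contained proof of this theorem is given. The transverse fields solve a $3\times3$ system of ordinary differential equations whose normalised spectral data are smooth on a fixed compact rectangle. Its complex eigenvalues differ from the exact Klein--Gordon ones by at most a constant times their damping rate. As a result, neither a curvature analysis of the dispersion relation nor a dyadic decomposition is required. The proof works for every $c\geq1$ and for a larger class of data.
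\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The linearised systems and the electrostatic limit}
The fields in a collisionless plasma can decay through phase mixing, which causes Landau damping, and through the dispersion of electromagnetic waves. These waves are absent from the Vlasov--Poisson system, the formal limit of Vlasov--Maxwell as the speed of light $c$ tends to infinity. To justify the limit for all times, one must show that the waves, even when they are not small, leave only a small trace on the particles. Smith~\cite{Smith} did so for the linearisation about the Poisson equilibrium
\begin{align*}
\mu(v)=\frac1{\pi^2(1+|v|^2)^2},\qquad\widehat\mu(\eta)=e^{-|\eta|}.
\end{align*}
The purpose of this paper is to give a simpler proof of that result.

Write $\rho[f]=\int f\,dv$ and $j[f]=\int vf\,dv$. The linearised Vlasov--Maxwell system on $\R^3_x\times\R^3_v$ is
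\begin{align}\label{VM}
\begin{cases}
\p_tf+v\cdot\nabla_xf+E\cdot\nabla_v\mu=0,\\
\p_tB+c\nabla_x\times E=0,\qquad\nabla_x\cdot E=\rho[f],\\
-\p_tE+c\nabla_x\times B=j[f],\qquad\nabla_x\cdot B=0,
\end{cases}
\end{align}
with data $(\Ein,\Bin,\fin)$ subject to
\begin{align}\label{compat}
\nabla_x\cdot\Ein=\rho[\fin],\qquad\nabla_x\cdot\Bin=0,\qquad\iint\fin\,dx\,dv=0.
\end{align}
It is compared with the linearised Vlasov--Poisson system
\begin{align}\label{VP}
\p_t\fVP+v\cdot\nabla_x\fVP+\EVP\cdot\nabla_v\mu=0,\qquad\EVP=\nabla_x\Delta_x^{-1}\rho[\fVP],
\end{align}
with datum $\fVPin$. Solutions are understood in the mild sense: the fields belong to $C([0,\infty);L^2)$, the field equations hold in distributions, and
\begin{align}\label{profile}
f(t,x+tv,v)=\fin(x,v)-\int_0^t\nabla_v\mu(v)\cdot E(s,x+sv)\,ds,
\end{align}
with the same formula for $\fVP$.

The Fourier transform is $\F g(k)=\widehat g(k)=\int e^{-ik\cdot x}g\,dx$, and $\widehat g(k,\eta)$ denotes the transform in $(x,v)$. Throughout,
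\begin{align*}
r=|k|,\qquad\sigma=k/r,\qquad\PP=I-\sigma\otimes\sigma.
\end{align*}
At every time, including $t=0$, the electric field splits as $E=E_L+E_T$, where $\widehat E_L=-i\sigma r^{-1}\widehat{\rho[f]}$ and $\widehat E_T=\PP\widehat E$.

\subsection{Main results}
Let $\jb a=(1+|a|^2)^{1/2}$ and $\jb{a,b}=(1+|a|^2+|b|^2)^{1/2}$. Fix an integer $N\geq0$, $1\leq p\leq\infty$ and $\delta\in[0,1)$. Set $Y=L^p_vW^{N,\infty}_x$, the norm in $x$ being taken first. The size of the data and the initial discrepancy are measured by
\begin{align*}
\D&:=\norm{|\nabla_x|^{-\delta}(\ETin,\Bin)}_{W^{N+4,1}}+\sup_{0<r\leq1}\frac{|\widehat\Bin(k)|}{r}+\norm{\jb v^3\fin}_{W^{N+4,1}_{x,v}}+\norm{\fin}_Y,\\
\M&:=\norm{\fin-\fVPin}_Y+\norm{\jb v(\fin-\fVPin)}_{W^{N+3,1}_{x,v}}.
\end{align*}
The quantity $\M$ is the one used in~\cite{Smith}. The data norm used there is, for $\delta\in(0,1)$,
\begin{align*}
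\D_{N,p,\delta}&:=\norm{|\nabla_x|^{-\delta}(\ETin,\Bin,\Delta_x^{-1}\nabla_x\times\Bin)}_{\Bes^{N+4}_{1,1}}+\norm{P_{-1}|\nabla_x|^{-\delta}j[\fin]}_{L^1}\\
&\qquad+\norm{\jb v^4\fin}_{W^{N+4,1}_{x,v}}+\norm{\fin}_Y,
\end{align*}
where $\norm g_{\Bes^s_{1,1}}=\norm{P_{-1}g}_{L^1}+\sum_{\ell\geq0}2^{s\ell}\norm{P_\ell g}_{L^1}$ for an inhomogeneous Littlewood--Paley partition $(P_\ell)_{\ell\geq-1}$. It is the larger of the two:
\begin{align}\label{norms}
\D\lesssim\D_{N,p,\delta}.
\end{align}
Indeed, Bernstein's inequality gives $\norm g_{W^{N+4,1}}\lesssim\norm g_{\Bes^{N+4}_{1,1}}$. Since $k\cdot\widehat\Bin=0$,
\begin{align*}
r^{-1}|\widehat\Bin|=|\F(\Delta_x^{-1}\nabla_x\times\Bin)|\leq r^\delta\norm{|\nabla_x|^{-\delta}\Delta_x^{-1}\nabla_x\times\Bin}_{L^1}.
\end{align*}
Finally, multiplication by $\jb v^{-1}$ is bounded on $W^{N+4,1}_{x,v}$.

\begin{theorem}[Damping, scattering and the electrostatic limit]\label{main}
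Let $c\geq1$, and let the data satisfy~\eqref{compat} and $\D<\infty$. Then~\eqref{VM} has a unique global solution. The following hold for $t\geq0$ and $|\alpha|\leq N$, with constants depending only on $N$, $p$ and $\delta$.
\begin{enumerate}[label=(\roman*)]
\item\label{main-L} The longitudinal field satisfies $\norm{\nabla_x^\alpha E_L(t)}_{L^\infty}\lesssim\D\jb t^{-2-|\alpha|}$.
\item\label{main-T} There are decompositions $E_T=E_T^\osc+E_T^\rem$ and $B=B^\osc+B^\rem$ with
\begin{gather*}
\norm{E_T^\osc(t)}_{W^{N,\infty}}+\norm{B^\osc(t)}_{W^{N,\infty}}\lesssim\frac{\D}{\jb{ct,c^{1/2}t^{3/2}}},\\
\norm{\nabla_x^\alpha E_T^\rem(t)}_{L^\infty}\lesssim\frac{\D}{c^2\jb t^{(4+|\alpha|)/3}},\qquad
\norm{\nabla_x^\alpha B^\rem(t)}_{L^\infty}\lesssim\frac{\D}{c\jb t^{(4+|\alpha|)/3}}.
\end{gather*}
\item\label{main-S} There is $f_\infty\in Y$ such that $\norm{f(t,x+tv,v)-f_\infty(x,v)}_Y\lesssim\D\jb t^{-1/3}$.
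\end{enumerate}
If moreover $\fVPin$ has zero total mass and $\M<\infty$, then $\fVP(t,x+tv,v)$ has a limit $\fVP_\infty$ in $Y$ as $t\to\infty$, and
\begin{align}\label{limit}
\sup_{t\geq0}\norm{f(t)-\fVP(t)}_Y+\norm{f_\infty-\fVP_\infty}_Y\lesssim\M+\frac{\D}{c}.
\end{align}
The rate is sharp: there are data independent of $c$, with $\M=0$ and with $\D$ and all the norms $\D_{N,p,\delta}$ finite, for which $c\norm{f_\infty-\fVP_\infty}_Y$ has a positive limit as $c\to\infty$.
\end{theorem}

The constants depend neither on $c$ nor on the data, so the data may vary with $c$. By~\eqref{norms}, Theorem~\ref{main} therefore contains~\cite[Theorem~1.1]{Smith}, with $c_0=1$.

\begin{remark}[The decomposition]
The two parts in~\ref{main-T} are the spectral components of the transverse system~\eqref{ode} below: the complex pair of eigenvalues gives the oscillatory part, and the real eigenvalue gives the remainder. The splitting constructed in~\cite{Smith} differs from this one by terms that involve only the free-transport current and its time derivatives at time $t$.
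\end{remark}

\begin{remark}[Initial data]
Taking $\delta=0$ shows that, as far as the fields are concerned, it suffices to have $\ETin,\Bin\in W^{N+4,1}$ and $|x|\Bin\in L^1$, since $\widehat\Bin$ is then Lipschitz and vanishes at the origin. The vanishing of the total current and of the first moments of $\Bin$, which $\D_{N,p,\delta}<\infty$ imposes on localised data, is not needed. One velocity moment is also saved.
\end{remark}

\subsection{Existing results}
The earlier work concerns the statement on the one hand and the methods on the other.

\subsubsection*{Landau damping}
Nonlinear damping for Vlasov--Poisson on the torus is due to Mouhot and Villani~\cite{MV}. On the whole space, the linearised problem was analysed in~\cite{HKNR21,BMM}, and Ionescu, Pausader, Wang and Widmayer~\cite{IPWW} proved nonlinear stability of the Poisson equilibrium. For linearised relativistic Vlasov--Maxwell at fixed $c$, near rapidly decaying radial equilibria, Han-Kwan, Nguyen and Rousset~\cite{HKNR25} introduced the splitting into a Klein--Gordon wave and a remainder of size roughly $t^{-4/3}$.

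\subsubsection*{The electrostatic limit}
Convergence on bounded time intervals goes back to~\cite{AU,Degond,Schaeffer}. The uniform-in-time theorem is due to Smith~\cite{Smith}, whose proof is the only earlier one known to the present author. It inverts a Laplace transform, bounds the derivatives of the roots and residues by induction, and shows that the perturbed frequency has Klein--Gordon curvature. It then combines stationary phase on dyadic blocks with multiplier estimates in Besov spaces. These steps are the ones replaced here.

Several other steps are taken from~\cite{Smith}, and are proved again below: the longitudinal estimate, the bounds on the free-transport current, the integration by parts in time in the source term, the passage from the field bounds to~\eqref{limit} through the vector potential, and the example showing sharpness. The cubic~\eqref{cubic} is also the dispersion relation found there.

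\subsubsection*{Related methods}
Representing Landau damping by a fluid variable with friction proportional to $|k|$ is the idea of the closures of Hammett and Perkins~\cite{HP}. The system~\eqref{ode} has the form of the transverse part of the linearised Euler--Maxwell system with relaxation, studied in Fourier variables by Duan~\cite{Duan}, with friction $|k|$ in place of a constant. Damped propagators have been factored into a free wave group and a multiplier before, for example in~\cite{HZ,IIOW}. The reduction of radial dispersive estimates to van der Corput's lemma is standard; see~\cite{GPW}.

\subsection{Extensions and limitations}
The finite-dimensional reduction relies on the exact formula for $\widehat\mu$. Other equilibria, relativistic transport and the nonlinear problem are not treated. The Besov refinement of the field bounds, mentioned in a remark of~\cite{Smith} but not part of the theorem, is not pursued either.

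\subsection{Outline of proof}
Set $\Omega=\Omega(r)=\jb{cr}$, the Klein--Gordon frequency.
\begin{itemize}
\item Section~\ref{sec:L} solves the density equation explicitly.
\item Section~\ref{sec:T} writes the transverse equations as a $3\times3$ system with matrix $M$. Since $M/\Omega$ is a smooth function of $(\arctan cr,1/c)$ on a compact rectangle, with simple eigenvalues, the symbol bounds follow from compactness. The characteristic equation shows that $\lam_\pm\mp i\Omega$ is controlled by $-\operatorname{Re}\lam_\pm$.
\item Section~\ref{sec:S} bounds the source and the data.
\item Section~\ref{sec:osc} writes $e^{\lam_\pm t}$ as $e^{\pm it\Omega}$ times an amplitude whose symbol bounds are uniform in $t$ and $c$. One kernel estimate for the explicit phase $\Omega$, proved in Appendix~\ref{app}, then controls the oscillatory part.
\item Section~\ref{sec:rem} controls both remainders by a single pointwise inequality in $k$.
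\item Section~\ref{sec:proof} integrates the fields along free trajectories.
\end{itemize}

\section{Decay of the longitudinal field}\label{sec:L}
Three elementary inequalities are used throughout. For $0\leq s\leq t$ and $0\leq n\leq N$,
\begin{align}
|\widehat g(k,kt)|&\lesssim\jb{k,kt}^{-m}\norm g_{W^{m,1}_{x,v}},\label{mix}\\
e^{-r(t-s)/4}\jb{k,ks}^{-N-3}&\lesssim\jb{k,kt}^{-N-3},\label{peetre}\\
\int_{\R^3}r^{n-1}\jb{k,kt}^{-N-3}\,dk&\lesssim\jb t^{-n-2}.\label{int}
\end{align}
The first is integration by parts, the second follows from $\jb{k,kt}\lesssim\jb{k,ks}\jb{r(t-s)}$, and the third from $\jb{k,kt}=\jb{\jb tk}$ and scaling. Velocity weights are handled by the boundedness of multiplication by $v^\gamma\jb v^{-n}$ on $W^{m,1}_{x,v}$ for $|\gamma|\leq n$.

Let $S(t,x)=\int v\fin(x-tv,v)\,dv$ be the free-transport current. The functions $\nabla_v\mu$ and $v\otimes\nabla_v\mu$ are integrable, with Fourier transforms $i\eta e^{-|\eta|}$ and $-(I-\eta\otimes\eta/|\eta|)e^{-|\eta|}$. Taking moments in~\eqref{profile}, and using $ik\cdot\widehat E=\widehat\rho$ and $\PP k=0$, therefore gives
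\begin{align}
\widehat\rho(t,k)&=\widehat\fin(k,kt)-\int_0^t(t-s)e^{-r(t-s)}\widehat\rho(s,k)\,ds,\label{volterra}\\
\PP\widehat{j[f]}(t,k)&=\PP\widehat S(t,k)+u(t,k),\qquad u(t,k):=\int_0^te^{-r(t-s)}\widehat E_T(s,k)\,ds,\label{current}
\end{align}
where $\rho=\rho[f]$. Equation~\eqref{volterra} holds equally for~\eqref{VP}, with datum $\fVPin$.

\begin{proposition}[Longitudinal decay]\label{prop:L}
Let $\jb vF\in W^{N+3,1}_{x,v}$. Then~\eqref{volterra}, with $F$ in place of $\fin$, has a unique solution. The field $\widehat E_F=-i\sigma r^{-1}\widehat\rho$ belongs to $C([0,\infty);L^2)$ and satisfies
\begin{align*}
\norm{\nabla_x^\alpha E_F(t)}_{L^\infty}\lesssim\jb t^{-2-|\alpha|}\norm{\jb vF}_{W^{N+3,1}_{x,v}},\qquad|\alpha|\leq N.
\end{align*}
\end{proposition}

\begin{proof}
Normalise the norm of $F$ to be $1$, and put $G(t)=\widehat F(k,kt)$. In terms of $y=e^{rt}\widehat\rho$ and $z=\int_0^ty\,ds$, the equation is the forced oscillator $y'=-z+(e^{rt}G)'$, $z'=y$, with $y(0)=G(0)$ and $z(0)=0$. Hence
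\begin{align*}
\widehat\rho(t,k)=G(0)e^{-rt}\cos t+\int_0^te^{-r(t-s)}\cos(t-s)\,(G'+rG)(s)\,ds.
\end{align*}
By~\eqref{mix}, $|G(s)|+r^{-1}|G'(s)|\lesssim\jb{k,ks}^{-N-3}$. Then~\eqref{peetre} and $\int_0^tre^{-3r(t-s)/4}\,ds\leq4/3$ give $|\widehat\rho(t,k)|\lesssim\jb{k,kt}^{-N-3}$. The claims follow from dominated convergence and~\eqref{int}.
\end{proof}

\section{The transverse system and its spectrum}\label{sec:T}
\subsection{A closed system of three equations}
Put $b=i\sigma\times\widehat B$. Since $k\cdot\widehat B=0$, also $\widehat B=i\sigma\times b$. By Maxwell's equations and~\eqref{current}, the column $X=(\widehat E_T,b,u)$ satisfies
\begin{align}\label{ode}
\p_tX=MX-e_1\PP\widehat S,\qquad
M=\begin{pmatrix}0&cr&-1\\-cr&0&0\\1&0&-r\end{pmatrix},\qquad
X(0)=(\widehat\ETin,\,i\sigma\times\widehat\Bin,\,0).
\end{align}
Here $e_1=(1,0,0)$, and each of the three entries of $X$ is a vector orthogonal to $k$. As $M+M^{\mathsf T}\leq0$, the matrices $e^{tM}$ are contractions for $t\geq0$. The characteristic polynomial of $M$ is
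\begin{align}\label{cubic}
P(\lam)=(\lam+r)(\lam^2+\Omega^2)-r.
\end{align}

\subsection{Eigenvalues and projections}
Introduce the variables
\begin{align*}
\phi=\arctan(cr),\qquad\ep=1/c,\qquad\text{so that}\qquad\frac1\Omega=\cos\phi,\quad\frac{cr}\Omega=\sin\phi,\quad\frac r\Omega=\ep\sin\phi.
\end{align*}
Call a function of $r>0$ and $c\geq1$ \emph{regular} if it is a smooth function of $(\phi,\ep)$ on the closed rectangle $[0,\pi/2]\times[0,1]$. Regular functions are bounded, and their class is closed under products and under $r\p_r=\sin\phi\cos\phi\,\p_\phi$. Thus $|(r\p_r)^jm|\lesssim_j1$, uniformly in $r$ and $c$, whenever $m$ is regular.

\begin{lemma}[Spectrum of $M$]\label{lem:spec}
For $r>0$ and $c\geq1$, the matrix $M$ has one real eigenvalue $\lam_0$ and two non-real conjugate eigenvalues $\lam_\pm$. Let $\Pi_0,\Pi_\pm$ be the spectral projections.
\begin{enumerate}[label=(\roman*)]
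\item\label{spec-reg} The entries of $\Pi_0$ and $\Pi_\pm$, and the functions $\Omega/\lam_\pm$, are regular.
\item\label{spec-real} With $\nu:=c^2r^3/\Omega^2$,
\begin{align*}
-r<\lam_0\leq-\nu,\qquad|(\Pi_0)_{21}|\lesssim\frac{cr^2}{\Omega^4},\qquad|(\Pi_0)_{22}|\lesssim\frac1{\Omega^2}.
\end{align*}
\item\label{spec-complex} $\lam_\pm=\pm i\Omega+r\Omega^{-2}h_\pm$, where $h_\pm$ is regular and $\operatorname{Re}h_\pm\leq-1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $M/\Omega$ are regular, and its characteristic polynomial is
\begin{align*}
\widetilde P(z)=(z+\ep\sin\phi)(z^2+1)-\ep\sin\phi\cos^2\phi.
\end{align*}
For real $z$, $\widetilde P'(z)=3z^2+2\ep z\sin\phi+1\geq2/3$ on the whole closed rectangle. Hence $\widetilde P$ always has one simple real root $z_0$ and a pair $z_\pm$ with $\pm\operatorname{Im}z_\pm>0$. By the implicit function theorem these roots are regular, and so are the projections $\Pi_j=\operatorname{adj}(z_j-M/\Omega)/\widetilde P'(z_j)$. Since $\lam_j=\Omega z_j$ and $z_\pm\neq0$, this proves~\ref{spec-reg}.

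The equation $P(\lam_0)=0$ reads
\begin{align}\label{realroot}
\lam_0+r=\frac r{\lam_0^2+\Omega^2}\in\Big(0,\frac r{\Omega^2}\Big],
\end{align}
and $r-r\Omega^{-2}=\nu$, which gives the bounds on $\lam_0$. Computing two cofactors,
\begin{align*}
(\Pi_0)_{21}=-\frac{cr(\lam_0+r)}{P'(\lam_0)},\qquad(\Pi_0)_{22}=\frac{1+\lam_0(\lam_0+r)}{P'(\lam_0)}.
\end{align*}
Now $P'(\lam_0)\geq\frac23\Omega^2$ and $|\lam_0|<r\leq\Omega$, so~\eqref{realroot} completes the proof of~\ref{spec-real}.

The equation $P(\lam_\pm)=0$ reads
\begin{align*}
\lam_\pm\mp i\Omega=\frac r{(\lam_\pm+r)(\lam_\pm\pm i\Omega)}=\frac r{\Omega^2}h_\pm,\qquad h_\pm:=\frac1{(z_\pm+\ep\sin\phi)(z_\pm\pm i)}.
\end{align*}
Both factors in the last denominator have non-zero imaginary part on the closed rectangle, so $h_\pm$ is regular. The trace of $M$ is $-r$, so~\eqref{realroot} gives
\begin{align*}
\operatorname{Re}\lam_\pm=-\frac{\lam_0+r}2=-\frac r{2(\lam_0^2+\Omega^2)}\leq-\frac r{4\Omega^2}.\tag*{\qedhere}
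\end{align*}
\end{proof}

\subsection{Decomposition of the fields}
For $j\in\{0,+,-\}$, Duhamel's formula gives
\begin{align}\label{modes}
\Pi_jX(t)=e^{\lam_jt}\Pi_jX(0)-\Pi_je_1\PP\int_0^te^{\lam_j(t-s)}\widehat S(s)\,ds.
\end{align}
Define the oscillatory fields and the remainders by
\begin{align*}
(\widehat E_T^\osc,b^\osc,u^\osc)=(\Pi_++\Pi_-)X,\qquad(\widehat E_T^\rem,b^\rem,u^\rem)=\Pi_0X,
\end{align*}
together with $\widehat B^\osc=i\sigma\times b^\osc$ and $\widehat B^\rem=i\sigma\times b^\rem$.

\section{Bounds on the current and the data}\label{sec:S}
By linearity, it may be assumed that $\D=1$ in Sections~\ref{sec:S}--\ref{sec:rem}.

\begin{lemma}[Source and data]\label{lem:source}
For $j=0,1,2$ and $t\geq0$,
\begin{align}\label{source}
|\p_t^j\widehat S(t,k)|\lesssim r^j\jb{k,kt}^{-N-4},\qquad\norm{\p_t^jS(t)}_{W^{N+4-j,1}}\lesssim\jb t^{-j}.
\end{align}
Moreover,
\begin{align}\label{data}
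|b(0,k)|\lesssim\frac r{\jb r^{N+4}},\qquad|X(0,k)|+\int_0^\infty|\widehat S(s,k)|\,ds\lesssim\frac1{r\jb r^{N+3-\delta}}.
\end{align}
\end{lemma}

\begin{proof}
Up to sign, $\p_t^jS$ is a finite sum of averages $\int(\nabla_x^\gamma g)(x-tv,v)\,dv$, where $|\gamma|=j$, $g=vv^\gamma\fin$ and $\norm g_{W^{N+4,1}_{x,v}}\lesssim1$. Such an average has Fourier transform $(ik)^\gamma\widehat g(k,kt)$, so~\eqref{mix} gives the first bound. Since $(ik)^\gamma=t^{-j}(ikt)^\gamma$, the average is unchanged if $\nabla_x^\gamma$ is replaced by $t^{-j}\nabla_v^\gamma$. Averaging commutes with $\nabla_x$ and maps $L^1_{x,v}$ to $L^1_x$ with norm $1$. The second bound follows from the original form for $t\leq1$ and from the new form for $t\geq1$.

The definition of $\D$ gives $|X(0,k)|\lesssim r^\delta\jb r^{-N-4}$ for all $k\neq0$, and $|b(0,k)|\leq r$ for $r\leq1$. Together with $\int_0^\infty\jb{k,ks}^{-N-4}\,ds\lesssim r^{-1}\jb r^{-N-3}$, these imply~\eqref{data}.
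\end{proof}

\section{The oscillatory part}\label{sec:osc}
Set $\Lambda(t)=\jb{ct,c^{1/2}t^{3/2}}^{-1}$. Since $\Lambda^{-2}=1+c^2t^2+ct^3$ and $c\geq1$,
\begin{align}\label{Lambda}
\Lambda(t)\sim\min\Big\{1,\frac1{ct},\frac1{c^{1/2}t^{3/2}}\Big\},\qquad c^{-1}\jb t^{-3/2}\lesssim\Lambda(t)\lesssim\jb t^{-3/2}.
\end{align}
An angular factor $q$ is allowed in the next statement, so that it covers the electric field, the magnetic field and the gradient of the vector potential at once.

\begin{proposition}[Oscillatory bound]\label{prop:osc}
For every $q\in C^1(\Sph)$ and $t\geq0$,
\begin{align*}
\norm{\F^{-1}[q(\sigma)\Pi_\pm X(t)]}_{W^{N,\infty}}\lesssim_q\Lambda(t).
\end{align*}
\end{proposition}

The dispersive input is the following estimate for the exact Klein--Gordon phase. Its proof is in Appendix~\ref{app}.

\begin{lemma}[Klein--Gordon kernel]\label{lem:KG}
Let $c\geq1$, $t\geq0$ and $q\in C^1(\Sph)$. Let $w:(0,\infty)\to[0,1]$ be non-increasing, with $I(w):=\int_0^\infty w(r)\,r\jb r\,dr<\infty$. If $a\in C^2(0,\infty)$ satisfies
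\begin{align}\label{amplitude}
|(r\p_r)^ja(r)|\leq w(r)e^{-rt/(8\Omega^2)},\qquad j=0,1,2,
\end{align}
then
\begin{align*}
\norm{\F^{-1}[e^{\pm it\Omega}a(r)q(\sigma)]}_{L^\infty}\lesssim\norm q_{C^1}\big(c^{-1}+I(w)\big)\Lambda(t).
\end{align*}
\end{lemma}

The damping allows the true propagator to be brought into this form.

\begin{lemma}[Bounds on the propagator]\label{lem:prop}
Let $m$ be regular, $q\in C^1(\Sph)$ and $\delta\in[0,1)$. Then, for $t\geq0$,
\begin{align}
\norm{\F^{-1}[e^{\lam_\pm t}mq\,\widehat g]}_{L^\infty}&\lesssim\Lambda(t)\norm{|\nabla_x|^{-\delta}g}_{W^{4,1}},\label{prop1}\\
\norm{\F^{-1}[e^{\lam_\pm t}mq\,\Omega^{-2}\widehat g]}_{L^\infty}&\lesssim c^{-1}\Lambda(t)\norm g_{W^{2,1}},\label{prop2}
\end{align}
with constants depending only on $m$, $q$ and $\delta$.
\end{lemma}

\begin{proof}
Put $\tau=rt/\Omega^2$, so that $e^{\lam_\pm t}=e^{\pm it\Omega}e^{\tau h_\pm}$ by Lemma~\ref{lem:spec}\ref{spec-complex}. Since $r\p_r\tau=\tau\cos2\phi$, each $(r\p_r)^j(\tau h_\pm)$ is $\tau$ times a regular function. Hence
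\begin{align*}
|(r\p_r)^je^{\tau h_\pm}|\lesssim(1+\tau)^2e^{-\tau/4}\lesssim e^{-\tau/8},\qquad j=0,1,2.
\end{align*}
The function in~\eqref{prop1} is the convolution of $(1-\Delta_x)^2|\nabla_x|^{-\delta}g$ with the kernel of Lemma~\ref{lem:KG} for $a=e^{\tau h_\pm}m\,r^\delta\jb r^{-4}$. Up to a constant, this amplitude satisfies~\eqref{amplitude} with $w=\jb r^{\delta-4}$, and $I(w)\lesssim1$ because $\delta<1$.

The function in~\eqref{prop2} is the convolution of $(1-\Delta_x)g$ with the kernel for $a=e^{\tau h_\pm}m\,\Omega^{-2}\jb r^{-2}$. Here one takes $w=\Omega^{-2}\jb r^{-2}$. Then $w\leq(cr)^{-1}\jb r^{-3}$, so $I(w)\lesssim c^{-1}$. Young's inequality gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
Write $\lam=\lam_\pm$ and let $|\alpha|\leq N$. The entries of $\Pi_\pm$ are regular, and those of $\PP$ and $i\sigma\times$ can be absorbed into $q$. The first term in~\eqref{modes} is therefore bounded by~\eqref{prop1}, applied to the components of $\nabla_x^\alpha\ETin$ and $\nabla_x^\alpha\Bin$. In the second term, two integrations by parts give
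\begin{align*}
\int_0^te^{\lam(t-s)}\widehat S(s)\,ds
=e^{\lam t}\Big(\frac{\widehat S(0)}\lam+\frac{\p_t\widehat S(0)}{\lam^2}\Big)
-\Big(\frac{\widehat S(t)}\lam+\frac{\p_t\widehat S(t)}{\lam^2}\Big)
+\int_0^t\frac{e^{\lam(t-s)}}{\lam^2}\p_s^2\widehat S(s)\,ds.
\end{align*}
By Lemma~\ref{lem:spec}\ref{spec-reg}, $\lam^{-1}$ and $\Omega^2\lam^{-2}$ are regular. The three groups of terms are estimated in turn using~\eqref{source}.

The terms at time $0$ contribute $O(\Lambda(t))$, by~\eqref{prop1} with $\delta=0$ for $S(0)$ and by~\eqref{prop2} for $\p_tS(0)$.

The terms at time $t$ have modulus
\begin{align*}
\lesssim\Big(\frac1\Omega+\frac r{\Omega^2}\Big)\jb{k,kt}^{-N-4}\lesssim\frac1{cr}\jb{k,kt}^{-N-3},
\end{align*}
so they contribute $O(c^{-1}\jb t^{-2})$ by~\eqref{int}.

By~\eqref{prop2} and~\eqref{Lambda}, the integral contributes at most a constant times
\begin{align*}
\frac1c\int_0^t\Lambda(t-s)\norm{\p_s^2S(s)}_{W^{N+2,1}}\,ds\lesssim\frac1c\int_0^t\frac{ds}{\jb{t-s}^{3/2}\jb s^2}\lesssim\frac1{c\jb t^{3/2}}.
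\end{align*}
The last two contributions are $O(\Lambda(t))$, again by~\eqref{Lambda}.
\end{proof}

\section{The non-oscillatory remainder}\label{sec:rem}
The real mode needs no cancellation and is estimated in absolute value.

\begin{proposition}[Remainder bound]\label{prop:rem}
For $0\leq n\leq N$ and $t\geq0$,
\begin{align*}
|\widehat E_T^\rem|\leq\frac{|b^\rem|}c,\qquad\int_{\R^3}r^n|b^\rem(t,k)|\,dk\lesssim\frac1{c\jb t^{(4+n)/3}}.
\end{align*}
\end{proposition}

\begin{proof}
The second row of $M\Pi_0X=\lam_0\Pi_0X$ is $-cr\widehat E_T^\rem=\lam_0b^\rem$. Since $|\lam_0|<r$, the first claim follows.

For the second, split the integral in~\eqref{modes} at $s=t/2$ and use $\lam_0\leq-\nu$:
\begin{align*}
|b^\rem(t)|\leq e^{-\nu t/2}\Big[|(\Pi_0)_{22}||b(0)|+|(\Pi_0)_{21}|\Big(|X(0)|+\int_0^\infty|\widehat S|\,ds\Big)\Big]+\frac{|(\Pi_0)_{21}|}\nu\sup_{s\geq t/2}|\widehat S(s)|.
\end{align*}
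Lemmas~\ref{lem:spec}\ref{spec-real} and~\ref{lem:source}, together with $\jb r\leq\Omega$, turn this into
\begin{align}\label{pointwise}
|b^\rem(t,k)|\lesssim\frac{cr}{\Omega^2}\frac{e^{-\nu t/2}}{\jb r^{N+3}}+\frac1{cr}\frac1{\jb{k,kt}^{N+3}}.
\end{align}
By~\eqref{int}, the second term contributes $O(c^{-1}\jb t^{-n-2})$, which is sufficient. For $r\geq1/c$ one has $\nu\geq r/2$ and $cr/\Omega^2\leq1/(cr)$, so~\eqref{peetre} with $s=0$ bounds the first term by a constant times the second. For $r\leq1/c$ one has $\nu\geq c^2r^3/2$. With $y=cr$, the first term then contributes at most a constant times
\begin{align*}
\int_0^{1/c}cr^{n+3}e^{-c^2r^3t/4}\,dr=\frac1{c^{n+3}}\int_0^1y^{n+3}e^{-y^3t/(4c)}\,dy\lesssim\frac1{c^{n+3}\jb{t/c}^{(n+4)/3}}\leq\frac1{c\jb t^{(n+4)/3}}.
\end{align*}
The last step uses $\jb{t/c}\geq\jb t/c$ and $n+3-(n+4)/3\geq1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
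\subsection{Damping and scattering}
\begin{proof}[Proof of existence, uniqueness and parts~\ref{main-L}--\ref{main-S}]
By~\eqref{mix} and Lemma~\ref{lem:source}, $\Ein,\Bin\in L^2$ and $S\in C([0,\infty);L^2)$. If $f$ is defined from $E$ by~\eqref{profile}, then $j[f]-S$ is linear in $E$, and Minkowski's inequality gives
\begin{align*}
\norm{j[f](t)-S(t)}_{L^2}\leq\norm{v\otimes\nabla_v\mu}_{L^1}\int_0^t\norm{E(s)}_{L^2}\,ds.
\end{align*}
The free Maxwell group is unitary on $L^2$, so Picard iteration yields a unique global solution of the evolution equations. The divergence constraints persist because $\p_t\rho[f]+\nabla_x\cdot j[f]=0$.

Part~\ref{main-L} is Proposition~\ref{prop:L} with $F=\fin$. Part~\ref{main-T} follows from Proposition~\ref{prop:osc}, with $q=1$ for $E_T^\osc$ and $q=\sigma_1,\sigma_2,\sigma_3$ for $B^\osc$, and from Proposition~\ref{prop:rem}. These bounds and~\eqref{Lambda} give $\norm{E(t)}_{W^{N,\infty}}\lesssim\D\jb t^{-4/3}$. Since $\nabla_v\mu\in L^p$, the integral in~\eqref{profile} converges absolutely in $Y$ as $t\to\infty$, with tail $O(\D\jb t^{-1/3})$. This proves~\ref{main-S}.
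\end{proof}

\subsection{The electrostatic limit}
Define the vector potential by $\widehat A=b/r$. Then $B=\nabla_x\times A$, and the second row of~\eqref{ode} gives $\p_tA=-cE_T$.

\begin{lemma}[Vector potential]\label{lem:A}
The function $A$ is $C^1$ in $(t,x)$ and satisfies
\begin{align*}
\sup_{t\geq0}\norm{A(t)}_{W^{N,\infty}}\lesssim\D,\qquad\int_0^\infty\norm{\nabla_xA(t)}_{W^{N,\infty}}\,dt\lesssim c^{-1/3}\D.
\end{align*}
\end{lemma}

\begin{proof}
Since $e^{tM}$ is a contraction,~\eqref{data} gives $\sup_t|X(t,k)|\lesssim\D r^{-1}\jb r^{\delta-N-3}$. This bound is integrable against $(1+r^{-1})\jb r^N\,dk$, which proves the regularity and the first estimate. Since $\F(\p_{x_j}A)=i\sigma_jb$, Propositions~\ref{prop:osc} and~\ref{prop:rem} give
\begin{align*}
\norm{\nabla_xA(t)}_{W^{N,\infty}}\lesssim\D\big(\Lambda(t)+c^{-1}\jb t^{-4/3}\big).
\end{align*}
Finally, $\int_0^\infty\Lambda\,dt\leq\int_0^\infty\jb{c^{1/2}t^{3/2}}^{-1}\,dt\lesssim c^{-1/3}$ by scaling.
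\end{proof}

\begin{proof}[Proof of~\eqref{limit} and of its sharpness]
Proposition~\ref{prop:L} with $F=\fVPin$ produces the solution of~\eqref{VP}, and shows that $\norm{\EVP(t)}_{W^{N,\infty}}$ is integrable in time. As $\fVPin\in Y$, the limit $\fVP_\infty$ exists as in~\ref{main-S}. The same proposition with $F=\fin-\fVPin$ gives
\begin{align*}
\norm{E_L(t)-\EVP(t)}_{W^{N,\infty}}\lesssim\M\jb t^{-2}.
\end{align*}
For the transverse field, differentiating $A(s,x+sv)$ in $s$ gives
\begin{align}\label{impulse}
c\int_0^tE_T(s,x+sv)\,ds=A(0,x)-A(t,x+tv)+\int_0^t(v\cdot\nabla_x)A(s,x+sv)\,ds.
\end{align}
By Lemma~\ref{lem:A}, the right-hand side is $O(\jb v\D)$ in $W^{N,\infty}_x$, uniformly in $t$. Now subtract the two formulas~\eqref{profile}. Since $\jb v|\nabla_v\mu|\lesssim\jb v^{-4}\in L^p$, and the norm of $Y$ is invariant under $(x,v)\mapsto(x+tv,v)$,
\begin{align*}
\norm{f(t)-\fVP(t)}_Y\lesssim\M+\M\int_0^t\frac{ds}{\jb s^2}+\frac\D c\lesssim\M+\frac\D c.
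\end{align*}
The same bound holds for the difference of the transported profiles, and letting $t\to\infty$ completes the proof of~\eqref{limit}.

For sharpness, let $\Ain\neq0$ be a real divergence-free Schwartz field whose Fourier transform has compact support in $\R^3\setminus\{0\}$. Take $\Bin=\nabla_x\times\Ain$, $\Ein=0$ and $\fin=\fVPin=0$. These data satisfy~\eqref{compat}, $\M=0$, and all their data norms are finite. Moreover, $\fVP$, $E_L$ and $S$ vanish, and $A(0)=\Ain$. The eigenvalues of $M$ have negative real part, so $X(t,k)\to0$ as $t\to\infty$ for each $k\neq0$. By dominated convergence, $A(t)\to0$ in $W^{N,\infty}$. Letting $t\to\infty$ in~\eqref{profile} and~\eqref{impulse}, and applying Lemma~\ref{lem:A}, gives
\begin{align*}
\norm{cf_\infty+\nabla_v\mu\cdot\Ain}_Y\lesssim c^{-1/3}\D.
\end{align*}
Hence $c\norm{f_\infty-\fVP_\infty}_Y\to\norm{\nabla_v\mu\cdot\Ain}_Y$ as $c\to\infty$. This limit is positive because $\nabla_v\mu(v)$ is a non-zero multiple of $v$.
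\end{proof}

\appendix
\section{The oscillatory-integral estimate}\label{app}
The only external result used is van der Corput's lemma~\cite[Chapter~VIII, \S1.2, Proposition~2]{Stein}: if $\psi$ is real and smooth on an interval $J$, and $\psi''\geq L>0$ there, then $|\int_Je^{i\psi}|\leq CL^{-1/2}$ with $C$ absolute.

\begin{proof}[Proof of Lemma~\ref{lem:KG}]
By conjugation it suffices to treat the sign $+$. Assume $\norm q_{C^1}\leq1$ and fix $x$. The quantity to be estimated is
\begin{align*}
K=\int_0^\infty e^{it\Omega}a(r)\Theta(r)r^2\,dr,\qquad\Theta(r)=\int_{\Sph}e^{ir\sigma\cdot x}q(\sigma)\,d\sigma.
\end{align*}
Taking absolute values gives $|K|\lesssim I(w)$. By~\eqref{Lambda}, it remains to show that, for $t>0$,
\begin{align}\label{goal}
|K|\lesssim\frac{c^{-1}+I(w)}{ct}\min\Big\{1,\sqrt{c/t}\Big\}.
\end{align}

\smallskip\noindent\emph{The angular integral.}
Use spherical coordinates with polar axis along $x$, any axis being allowed if $x=0$. Then $\Theta(r)=\int_{-1}^1e^{ir|x|\theta}Q(\theta)\,d\theta$, where $Q(\cos\vartheta)$ is the integral of $q$ over the azimuthal angle at polar angle $\vartheta$. This integral is bounded and Lipschitz in $\vartheta$, so $\norm Q_{L^\infty}+\norm{Q'}_{L^1}\lesssim1$. Since $\p_r(re^{ir|x|\theta})=\p_\theta(\theta e^{ir|x|\theta})$,
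\begin{align*}
(r\Theta)'=\Big[e^{ir|x|\theta}\theta Q(\theta)\Big]_{-1}^1-\int_{-1}^1e^{ir|x|\theta}\theta Q'(\theta)\,d\theta.
\end{align*}
Thus both $\Theta$ and $(r\Theta)'$ have the form $\int_\R e^{iry}\,d\varpi(y)$, for measures $\varpi$ of total variation $O(1)$.

\smallskip\noindent\emph{The radial integral.}
Since $\Omega'=c^2r/\Omega$, an integration by parts gives
\begin{align*}
K=\frac i{c^2t}\int_0^\infty e^{it\Omega}\big[r(\Omega a)'\,\Theta+\Omega a\,(r\Theta)'\big]\,dr.
\end{align*}
No boundary terms arise, here or below, because $r\Omega w\to0$ at both ends; at infinity this follows from $I(w)<\infty$ and the monotonicity of $w$. Therefore $|K|$ is bounded by a constant times
\begin{align*}
\frac1{c^2t}\sup_{y\in\R}\ \max_{g\in\{\Omega a,\,r(\Omega a)'\}}\Big|\int_0^\infty e^{i(t\Omega+yr)}g(r)\,dr\Big|.
\end{align*}
By~\eqref{amplitude}, both choices of $g$ satisfy $|g|+|rg'|\lesssim\Omega we^{-rt/(8\Omega^2)}$. The function $\Omega''=c^2/\Omega^3$ is positive and decreasing, so van der Corput's lemma gives
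\begin{align*}
\Big|\int_0^Re^{i(t\Omega+yr)}\,dr\Big|\lesssim\min\Big\{R,\frac{\Omega(R)^{3/2}}{c\sqrt t}\Big\},
\end{align*}
uniformly in $y$. Integrating by parts against this primitive yields
\begin{align*}
|K|\lesssim\frac1{c^2t}\int_0^\infty\Omega\,w\,e^{-rt/(8\Omega^2)}\min\Big\{1,\frac{\Omega^{3/2}}{cr\sqrt t}\Big\}\,dr.
\end{align*}
On $r\geq1/c$, where $\Omega\sim cr$, the contribution is at most a constant times
\begin{align*}
\frac1{ct}\int_0^\infty w\,r\min\Big\{1,\sqrt{cr/t}\Big\}\,dr\leq\frac{I(w)}{ct}\min\Big\{1,\sqrt{c/t}\Big\}.
\end{align*}
On $r\leq1/c$, where $\Omega^2\leq2$, the damping bounds the contribution by a constant times
\begin{align*}
\frac1{c^2t}\int_0^{1/c}e^{-rt/16}\,dr\lesssim\frac1{c^2t}\min\Big\{1,\frac1t\Big\}\leq\frac{c^{-1}}{ct}\min\Big\{1,\sqrt{c/t}\Big\}.
\end{align*}
Adding the two contributions proves~\eqref{goal}.
\end{proof}

\end{document}
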